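\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmzero}{Theorem 0}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\MG}{M\backslash G}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Orthonormal Bases and Flags of Ideals]{Orthonormal Bases in Orbits of
Nilpotent Lie Groups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

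\begin{abstract}
Gr\"ochenig and Rottensteiner proved that every square-integrable
representation modulo the center of a graded Lie group with one-dimensional
center has an orthonormal basis in the orbit of a characteristic function. We
give a short proof, in which the basis grows along a flag of ideals by one
Fourier series or one tiling of the line at a time. The argument needs neither
a gradation nor square-integrability, and applies to every irreducible unitary
representation of a connected, simply connected nilpotent Lie group. We also
recover the refinements of the theorem concerning normal polarizations and
uniform subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The Gabor functions $e^{2\pi i kt}1_{[0,1)}(t+n)$, $k,n\in\Z$, form an
orthonormal basis of $L^2(\R)$, and they all lie in one orbit of the
Schr\"odinger representation of the Heisenberg group. Gr\"ochenig and
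Rottensteiner~\cite{GR} asked whether other nilpotent groups behave in the same
way.

\emph{Suppose that an irreducible unitary representation $\pi$ of a connected,
simply connected nilpotent Lie group $G$ is square-integrable modulo the center
$Z$. Can one find a vector $f$ and a discrete set in $G/Z$ that moves $f$
through an orthonormal basis?}

Their main theorem gives a positive answer for graded groups with
one-dimensional center. More generally, they treat representations induced from
a normal polarization, provided that the Lie algebra has what they call a
Chevalley--Rosenlicht admissible basis. Their proof parametrizes the coadjoint
orbit by the Chevalley--Rosenlicht theorem, writes the whole system in
polynomial coordinates, and checks orthogonality and completeness in two
separate computations with iterated integrals.

Oussa~\cite{Ou24} later obtained orthonormal bases for all generic irreducible
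representations of nilpotent groups, and so answered the question. (We quote the
scope of that paper from \cite[\S1.2]{Ou26}; we have not seen its proof.) Frames
in the orbits of much more general representations are constructed in
\cite{Ou19,Ou26}. If $G/Z$ has a lattice of the critical co-volume, orthonormal
bases can also be obtained from the dimension theory of von Neumann algebras
\cite{Be,EvV}, though without an explicit generator.

The purpose of this note is a simple proof of the theorem of \cite{GR}. The
proof has no use for the hypotheses on $G$ and $\pi$, and gives the following.

\begin{thmzero}
Let $\pi$ be any irreducible unitary representation of a connected, simply
connected nilpotent Lie group $G$. There are a realization of $\pi$ on
$L^2(\R^d)$ and a set $\Gamma\subseteq G$, discrete modulo the center, such that
$\{\pi(\gamma)1_{[0,1)^d}\mid\gamma\in\Gamma\}$ is an orthonormal basis.
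\end{thmzero}

The detailed versions are Theorems~\ref{thm:all}, \ref{thm:lattice} and
\ref{thm:graded}. They contain the three main statements
\cite[Thms.~4.1, 4.2, 4.7]{GR}. A few comments on the proof are in order.

(i) The proof of Theorem 0 is complete at the end of
Subsection~\ref{sub:proof}. It uses Kirillov's description of the irreducible
representations, a Gram--Schmidt process, and Fourier series on $[0,1)$.

(ii) Two orderings of one basis of the Lie algebra are used. The set $\Gamma$ is
ordered by a flag of ideals, whereas the coordinates on $\R^d$ are ordered by
the way in which the form $l([\cdot,\cdot])$ pairs the basis vectors. The
admissibility condition of \cite{GR} asks that these orderings fit together. We
do not need this, because Malcev coordinates may be taken in any order.

(iii) The functions $\pi(\gamma)1_{[0,1)^d}$ are never computed. We follow a
chain of \emph{subspaces}, on which the polynomial phases and shears in $\pi$
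have no effect. Orthogonality and completeness are then obtained together.

(iv) Several ingredients are borrowed. The use of a characteristic function and
of integer Malcev coordinates comes from \cite{GR}, and quasi-lattices from
\cite{FG}. The polarization is Vergne's \cite[Thm.~1.3.5]{CG}, and the normal
form in Lemma~\ref{lem:basis} is known; see \cite[Appendix~D]{BD}. For the
refinements we adapt three devices of \cite{GR}: the polarizing ideal of a
graded algebra, the reciprocal rescaling of basis vectors, and the use of
dilations. All that we need of these ingredients is proved below. Our
contribution is the argument in Subsection~\ref{sub:proof}, together with a
rescaling that works without a normal polarization.

Section~2 recalls the Gabor basis in the form in which it will be used, and
Section~3 collects standard facts on nilpotent groups. The theorems are stated
and proved in Section~4. Section~5 gives an example.

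\section{Warm-Up}

Consider the three spaces
\[
V_0=\C\,1_{[0,1)}\ \subseteq\ V_1=L^2([0,1))\ \subseteq\ V_2=L^2(\R).
\]
Modulations lead from the first to the second, and translations from the second
to the third:
\begin{equation}\label{eq:gabor}
V_1=\bigoplus_{\kappa\in\Z}e^{2\pi i\kappa t}\,V_0,\qquad
V_2=\bigoplus_{\kappa\in\Z}L^2\bigl([0,1)-\kappa\bigr).
\end{equation}
Both sums are orthogonal, and together they give the Gabor basis. For a general
nilpotent group we shall take these two steps in each of $d$ variables. The only
issue is the order of the $2d$ steps, and a flag of ideals will supply it.

\section{Tools from the Theory of Nilpotent Lie Groups}

Throughout, $G$ is a connected, simply connected nilpotent Lie group of
dimension $n$ with Lie algebra $\fg$. Its center is $Z=\exp\fz$, and
$\pr:G\to G/Z$ is the quotient map. The general reference is \cite{CG}.

\subsection{Malcev Coordinates}
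By a \emph{flag} we mean a chain of ideals
$0=\fg_0\subset\fg_1\subset\dots\subset\fg_n=\fg$ with $\dim\fg_a=a$. Nilpotency
gives $[\fg,\fg_a]\subseteq\fg_{a-1}$, and every chain of ideals can be refined
to a flag. We put $G_a=\exp\fg_a$. A \emph{strong Malcev basis} for the flag
consists of vectors $E_a\in\fg_a\setminus\fg_{a-1}$, $a=1,\dots,n$.

\begin{lem}\label{lem:coord}
Fix any ordering of a strong Malcev basis, and let $\Phi(x)$ be the product of
the factors $\exp(x_aE_a)$ in that order.
\begin{itemize}
\item[(i)] $\Phi:\R^n\to G$ is a diffeomorphism and carries Lebesgue measure to
a Haar measure.
\item[(ii)] If $\Phi(x)\exp(\kappa E_a)=\Phi(y)$, then $y_a=x_a+\kappa$, and
$y_b=x_b$ for $b>a$.
\end{itemize}
\end{lem}

\begin{proof}
As $G_1$ is central, $\Phi(x)=\exp(x_1E_1)\Phi(0,x_2,\dots,x_n)$. So (i) follows
from the same statement for $G/G_1$ and Weil's integration formula, by induction
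on $n$. By (i) for $G/G_{a-1}$, the coordinates $x_a,\dots,x_n$ are determined
by the image of $\Phi(x)$ in this quotient. There $\exp(\kappa E_a)$ is central,
which gives (ii).
\end{proof}

\subsection{Irreducible Representations}
For $l\in\fg^*$ let $B(X,Y)=l([X,Y])$. Orthogonality in $\fg$ always refers to
$B$. A \emph{polarization} for $l$ is a subalgebra $\fm$ that is a maximal
isotropic subspace. It defines the character $\chi(\exp Y)=e^{2\pi i\,l(Y)}$ of
$M=\exp\fm$. The induced representation $\pi_l$ acts by
\[
(\pi_l(g)\varphi)(x)=\varphi(xg)
\]
on the functions with $\varphi(mx)=\chi(m)\varphi(x)$, $m\in M$, and
$|\varphi|\in L^2(\MG)$. Restriction to a Borel cross-section identifies this
space with $L^2(\MG)$. Kirillov's theorem \cite[\S2.2]{CG} says that $\pi_l$ is
irreducible, that its class does not depend on $\fm$, and that every irreducible
unitary representation is equivalent to some $\pi_l$.

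\subsection{Square-Integrability, Rational Structures, Gradations}
\label{sub:SI}
The facts in this subsection are needed only for the refinements.

We write $\pi\in SI/Z$ if $\pi$ is square-integrable modulo $Z$. By the theorem
of Moore and Wolf (\cite{MW}, \cite[\S4.5]{CG}), $\pi_l\in SI/Z$ if and only if
the radical of $B$ is $\fz$, if and only if the coadjoint orbit of $l$ consists
of all functionals that agree with $l$ on $\fz$. In this case the formal degree
is $d_\pi=|\det B|^{1/2}$, where the determinant is taken in a basis of
$\fg/\fz$ whose unit cube has measure one.

A \emph{rational structure} $\fg_\Q$ is the $\Q$-span of a basis with rational
structure constants. A subspace is \emph{rational} if it is spanned by elements
of $\fg_\Q$, and $l$ is rational if $l(\fg_\Q)\subseteq\Q$. Every chain of
rational ideals can be refined to a rational flag. A discrete set $\Lambda$ in a
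group is a \emph{quasi-lattice} with fundamental domain $\Sigma$ if $\Sigma$ is
relatively compact and the sets $\Sigma\lambda$, $\lambda\in\Lambda$, partition
the group. The measure of $\Sigma$ is the co-volume. A \emph{uniform subgroup}
is a discrete co-compact subgroup.

The group $G$ is \emph{graded} if $\fg=\fv_1\oplus\dots\oplus\fv_N$ with
$[\fv_p,\fv_q]\subseteq\fv_{p+q}$, where $\fv_N\ne0$ and $\fv_p=0$ for $p>N$.
The dilation $\delta_s$, $s>0$, is the automorphism that acts by $s^p$ on
$\fv_p$. A rational structure is \emph{compatible} with the gradation if all the
ideals $\fv_p\oplus\dots\oplus\fv_N$ are rational.

\section{Construction of the Orthonormal Bases}

We denote by $\mu$ an invariant measure on $\MG$.

\begin{thm}[Arbitrary Representations]\label{thm:all}
Fix $l\in\fg^*$ and a flag. There exist a polarization $\fm$ for $l$, a
cross-section of $\MG$, a relatively compact set $F\subseteq\MG$ and a set
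$\Gamma\subseteq G$ such that
\begin{equation}\label{eq:onb}
\bigl\{\mu(F)^{-1/2}\,\pi_l(\gamma)1_F\mid\gamma\in\Gamma\bigr\}
\end{equation}
is an orthonormal basis of $L^2(\MG)$, and $\pr$ maps $\Gamma$ injectively onto
a discrete subset of $G/Z$. If a member of the flag is a polarization for $l$,
then $\fm$ is this ideal, and any Borel cross-section may be used.
\end{thm}

\begin{thm}[Quasi-Lattice, Uniform Subgroup]\label{thm:lattice}
Let $\pi=\pi_l\in SI/Z$. Then $\Gamma$ and $F$ in Theorem~\ref{thm:all} can be
chosen as follows.
\begin{itemize}
\item[(A)] $\pr(\Gamma)^{-1}$ is a quasi-lattice of co-volume $d_\pi^{-1}$, with
a fundamental domain that projects onto $F$.
\item[(B)] If $l$ and the flag are rational, then in addition $\pr(\Gamma)$ is a
uniform subgroup.
\end{itemize}
Suppose that the flag passes through $\fz$ and through a polarization, and
normalize the measures by a strong Malcev basis for the flag, rational in case
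\textup{(B)}. Then $\mu(F)=d_\pi^{-1}$ in case \textup{(A)}, and
$\mu(F)=C^2d_\pi^{-1}$ with $C\in\N$ in case \textup{(B)}.
\end{thm}

\begin{thm}[Graded Groups]\label{thm:graded}
Let $G$ be graded and non-Abelian, with $\dim Z=1$ and $SI/Z\neq\emptyset$. The
representations in $SI/Z$ are the $\pi_l$ with $l|_\fz\ne0$, and one Abelian
ideal $\fm$ is a polarization for all these $l$. For each of them,
Theorems~\ref{thm:all} and \ref{thm:lattice}\textup{(A)} hold with this $\fm$
and any fixed Borel cross-section.

If $\fg$ has a rational structure compatible with the gradation, then $\fm$ can
be chosen so that the conclusion of Theorem~\ref{thm:lattice}\textup{(B)} holds
for all these $l$, rational or not.
\end{thm}

\subsection{A Basis Adapted to $l$}

\begin{lem}\label{lem:basis}
The flag has a strong Malcev basis that contains $2d$ distinct vectors
\[
Y_k=E_{i_k},\quad X_k=E_{j_k},\qquad i_k<j_k,\qquad i_1<\dots<i_d,
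\]
such that $B(X_k,Y_k)=-B(Y_k,X_k)=1$ and $B$ vanishes on all other pairs of
basis vectors.
\end{lem}

We call $X_k$ and $Y_k$ \emph{partners}, and the remaining basis vectors
\emph{unpaired}.

\begin{proof}
Start from any strong Malcev basis and form the pairs one at a time, keeping the
unpaired vectors orthogonal to the paired ones. Let $Y=E_b$ be the first
unpaired vector outside the radical of $B$, and let $X=E_c$ be the first basis
vector not orthogonal to $Y$. Then $X$ is unpaired and $c>b$. Rescale $X$ so
that $B(X,Y)=1$, and replace every other unpaired $E_a$ by
\[
E_a-B(E_a,Y)\,X+B(E_a,X)\,Y .
\]
This vector is orthogonal to $X$ and $Y$. The coefficient of $X$ vanishes for
$a<c$, and that of $Y$ for $a<b$, so we still have a strong Malcev basis for the
flag. Pair $X$ with $Y$, and repeat until all unpaired vectors lie in the
radical.
\end{proof}

Let $\fm$ be the span of the basis vectors other than $X_1,\dots,X_d$. If $X$ is
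orthogonal to the ideal $\fg_a$, then $l$ annihilates $(\ad X)^p\fg_a$ for all
$p\geq1$. Thus
\begin{equation}\label{eq:fix}
B(X,\fg_a)=0\quad\Longrightarrow\quad
l\circ\Ad(\exp tX)=l\ \text{ on }\fg_a\quad(t\in\R).
\end{equation}

\begin{lem}\label{lem:vergne}
If $l\circ\Ad(u)=l$ on $\fg_{a-1}$, then $\Ad(u)$ preserves $\fm\cap\fg_a$.
Moreover, $\fm$ is a polarization for $l$.
\end{lem}

\begin{proof}
The radical $\fr_b$ of $B$ restricted to $\fg_b$ is spanned by the basis vectors
in $\fg_b$ that have no partner in $\fg_b$. These all lie in $\fm$, and they
include $E_b$ whenever $E_b\in\fm$. Hence
\begin{equation}\label{eq:vergne}
\fm\cap\fg_a=\fr_1+\dots+\fr_a .
\end{equation}
Since $[\fg_a,\fg_a]\subseteq\fg_{a-1}$, the automorphism $\Ad(u)$ preserves $B$
on $\fg_a$. It preserves the flag, and therefore each of $\fr_1,\dots,\fr_a$.
This proves the first claim.

If $E_a\in\fm$, then by \eqref{eq:fix} the first claim applies to $u=\exp tE_a$,
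so $[E_a,\fm\cap\fg_a]\subseteq\fm$. Thus $\fm$ is a subalgebra. It is maximal
isotropic by Lemma~\ref{lem:basis}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}\label{sub:proof}
Put
\[
\sigma(t)=\exp(t_dX_d)\cdots\exp(t_1X_1),\qquad t\in\R^d .
\]
We order the basis by listing first the vectors in $\fm$ and then
$X_d,\dots,X_1$. Lemma~\ref{lem:coord}, applied to $G$ and to $M$, shows that
every element of $G$ is uniquely of the form $m\sigma(t)$ with $m\in M$, and
that $dt$ is an invariant measure on $\MG$. We realize $\pi=\pi_l$ on
$L^2(\R^d)$ by writing $\varphi(t)$ for $\varphi(\sigma(t))$, and we set
\begin{align*}
F&=[0,1)^d,\\
\Gamma&=\bigl\{\exp(\kappa_nE_n)\cdots\exp(\kappa_1E_1)\mid
\kappa_a\in\Z,\ \kappa_a=0\text{ if $E_a$ is unpaired}\bigr\}.
\end{align*}

\medskip
\noindent\emph{Step 1. The action of one basis vector.}
Fix a paired vector $E_a$ and $\kappa\in\Z$. Split $t=(t',t'')$, where $t'$
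consists of the $t_r$ with $i_r<a$, and $t''$ of those with $i_r\geq a$. We
claim that
\begin{equation}\label{eq:action}
\bigl(\pi(\exp\kappa E_a)\varphi\bigr)(t',t'')
=w(t')\,\varphi\bigl(s(t'),t''\bigr)\cdot
\begin{cases}
e^{2\pi i\kappa t_k}&\text{if }E_a=Y_k,\\
1&\text{if }E_a=X_k,
\end{cases}
\end{equation}
where $|w|=1$ and $s=s(t')$ satisfies
\begin{equation}\label{eq:s}
s_r=t_r\ \text{ if }j_r>a,\qquad s_r=t_r+\kappa\ \text{ if }j_r=a .
\end{equation}

Because $i_1<\dots<i_d$, we have $\sigma(t)=u\,\sigma(t',0)$ with
$u=\sigma(0,t'')$. The variables in $t''$ are coordinates of index $j_r>a$.
Hence Lemma~\ref{lem:coord}(ii) gives
\[
\sigma(t',0)\exp(\kappa E_a)=m\,\sigma(s,0),
\]
where $s$ satisfies \eqref{eq:s} and $m\in M\cap G_a$. Both depend only on $t'$.
The same lemma gives $\log m\in\kappa Y_k+\fg_{a-1}$ if $E_a=Y_k$, and
$\log m\in\fg_{a-1}$ if $E_a=X_k$. Multiplying by $u$, we get
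\[
\sigma(t)\exp(\kappa E_a)=(umu^{-1})\,\sigma(s,t'').
\]
Every $X_r$ that occurs in $u$ is orthogonal to $\fg_{a-1}$. So
$l\circ\Ad(u)=l$ on $\fg_{a-1}$ by \eqref{eq:fix}, and $umu^{-1}\in M$ by
Lemma~\ref{lem:vergne}.

If $E_a=X_k$, it follows that $\chi(umu^{-1})=\chi(m)$. If $E_a=Y_k$, then the
last factor of $u$ is $\exp(t_kX_k)$, and the other factors fix $l$ on all of
$\fg_a$. Since $[X_k,Y_k]\in\fg_{a-1}$ is orthogonal to $X_k$, as is the rest of
$\fg_{a-1}$,
\[
l\bigl(\Ad(u)Y_k\bigr)=l\bigl(\Ad(\exp t_kX_k)Y_k\bigr)=l(Y_k)+t_k .
\]
Thus $\chi(umu^{-1})=\chi(m)e^{2\pi i\kappa t_k}$. This proves
\eqref{eq:action} with $w(t')=\chi(m)$.

\medskip
\noindent\emph{Step 2. A chain of subspaces.}
With the spaces $V_0,V_1,V_2$ of Section~2, define for $0\le a\le n$
\[
W_a=W_{a,1}\otimes\dots\otimes W_{a,d}\subseteq L^2(\R^d),\qquad
W_{a,r}=\begin{cases}
V_0&\text{if }a<i_r,\\
V_1&\text{if }i_r\le a<j_r,\\
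V_2&\text{if }j_r\le a.
\end{cases}
\]
Then $W_0=\C\,1_F$ and $W_n=L^2(\R^d)$. If $E_a$ is unpaired, then
$W_a=W_{a-1}$. We claim that for paired $E_a$ there is an orthogonal
decomposition
\begin{equation}\label{eq:chain}
W_a=\bigoplus_{\kappa\in\Z}\pi(\exp\kappa E_a)\,W_{a-1}.
\end{equation}

In the variables $(t',t'')$ of Step 1,
\[
W_{a-1}=L^2(D)\otimes V_0\otimes\dots\otimes V_0,\qquad
D=\{t'\mid t_r\in[0,1)\text{ whenever }j_r\geq a\}.
\]
By \eqref{eq:action}, $\pi(\exp\kappa E_a)$ is the tensor product of the
operator $U\psi=w\cdot(\psi\circ s)$ in $t'$ with a modulation, or the identity,
in $t''$. So $U$ is unitary. It satisfies $U(1_D\psi)=1_{s^{-1}(D)}U\psi$, and
therefore maps $L^2(D)$ \emph{onto} $L^2(s^{-1}(D))$.

If $E_a=Y_k$, then $s^{-1}(D)=D$ by \eqref{eq:s}. Hence
$\pi(\exp\kappa E_a)W_{a-1}$ is obtained from $W_{a-1}$ by replacing its $k$-th
factor $V_0$ with $e^{2\pi i\kappa t_k}V_0$.

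If $E_a=X_k$, then $s^{-1}(D)$ is the translate of $D$ by $-\kappa$ in the
variable $t_k$. Hence $\pi(\exp\kappa E_a)W_{a-1}$ is obtained from $W_{a-1}$ by
replacing its $k$-th factor $V_1$ with $L^2([0,1)-\kappa)$.

In both cases \eqref{eq:chain} follows from \eqref{eq:gabor}.

\medskip
\noindent\emph{Step 3. Conclusion.}
By \eqref{eq:chain} and induction on $a$, the functions $\pi(\gamma)1_F$ with
$\gamma\in\Gamma\cap G_a$ form an orthonormal basis of $W_a$. For $a=n$ this is
\eqref{eq:onb}. The function $|\langle\pi(g)1_F,1_F\rangle|$ is continuous on
$G/Z$, equals $1$ at the identity, and vanishes at $\gamma^{-1}\gamma'$ for
distinct $\gamma,\gamma'\in\Gamma$. So $\pr$ is injective on $\Gamma$ and has
discrete image. This proves Theorem 0.

Finally, suppose that $\fg_b$ is a polarization. Then $\fg_b=\fr_b\subseteq\fm$
by \eqref{eq:vergne}, so $\fm=\fg_b$ and $W_b=L^2(F)$. A change of cross-section
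replaces $1_F$ by $v1_F$ for some measurable $v$ with $|v|=1$. The normal
subgroup $M$ acts by multiplication operators, which commute with $v$. So the
functions $\pi(\gamma)(v1_F)$, $\gamma\in\Gamma\cap M$, are again an orthonormal
basis of $W_b$, and the induction continues from there as before. \qed

\subsection{Quasi-Lattices and Uniform Subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
(A) The unpaired vectors span the radical of $B$, which is now $\fz$. The paired
vectors thus give a strong Malcev basis of $\fg/\fz$. Let $\Sigma\subseteq G/Z$
be the unit cube in the corresponding coordinates, ordered as in
Subsection~\ref{sub:proof}. It projects onto $F$. For each $x\in G/Z$ there is
exactly one $\gamma\in\Gamma$ with $x\pr(\gamma)\in\Sigma$, since by
Lemma~\ref{lem:coord}(ii) this condition determines
$\kappa_n,\kappa_{n-1},\dots$ one after the other. So $\pr(\Gamma)^{-1}$ is a
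quasi-lattice. In our basis $\det B=1$, so $d_\pi=1$ when $\Sigma$ has measure
one. Hence $\Sigma$ has measure $d_\pi^{-1}$ in every normalization.

Suppose that the flag passes through $\fz$ and $\fm$, and start the process of
Lemma~\ref{lem:basis} from the basis that normalizes the measures. The change of
basis is triangular, and only the $X_k$ are rescaled. Its determinants on
$\fg/\fz$ and on $\fg/\fm$ therefore agree, and $\mu(F)$ equals the measure
$d_\pi^{-1}$ of $\Sigma$.

(B) Started from a rational basis, Lemma~\ref{lem:basis} produces a rational
basis. Modulo $\fz$, the coefficients of $X_k$ and $Y_k$ in a vector $A$ are
$B(A,Y_k)$ and $B(X_k,A)$. Up to sign, the structure constants of $\fg/\fz$ are
thus the rational numbers
\[
T(A_1,A_2,A_3)=l\bigl([[A_1,A_2],A_3]\bigr),\qquad
A_1,A_2,A_3\in\{X_1,Y_1,\dots,X_d,Y_d\}.
\]
Let $k$ be the least $r$ such that $X_r$ or $Y_r$ is among the three arguments.
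\emph{If $Y_k$ is among them, then $T=0$.} Indeed, all three arguments are
orthogonal to $\fg_{i_k-1}$, and this ideal contains $[Y_k,\fg]$. That settles
the cases $A_1=Y_k$ and $A_2=Y_k$, and the Jacobi identity reduces the case
$A_3=Y_k$ to these.

For $K\in\N$ we now replace $X_r$ by $c_rX_r$ and $Y_r$ by $c_r^{-1}Y_r$, where
$c_r=K^{3^{d-r}}$. The new basis still has the properties in
Lemma~\ref{lem:basis}, so Theorem~\ref{thm:all} and the statement about $\Sigma$
in (A) apply to it. Each non-zero value of $T$ is multiplied by a power of $K$
with integer exponent at least $3^{d-k}-2\cdot3^{d-k-1}>0$.

Let $\nu$ be a common denominator for the finitely many coefficients in the
Campbell--Baker--Hausdorff formula of $G/Z$. Choose for $K$ a perfect square
such that all the new structure constants lie in $\nu\Z$. The $\Z$-span $L$ of
the new basis of $\fg/\fz$ then satisfies $[L,L]\subseteq\nu L$, and so $\exp L$
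is a group. It contains $\pr(\Gamma)$. Conversely, an element of
$\exp L\cap\pr(G_a)$ is moved into $\exp L\cap\pr(G_{a-1})$ by left
multiplication with an integer power of $\pr(\exp E_a)$. Descending from $a=n$,
we find that $\exp L=\pr(\Gamma)$. This subgroup is uniform by (A). The
rescaling multiplies $\mu(F)$ by $c_1\cdots c_d$, which is the square of an
integer $C$.
\end{proof}

\subsection{Graded Groups}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
We use the theorem of Moore and Wolf from Subsection~\ref{sub:SI}. The orbit of
a representation in $SI/Z$ is not a point, so it does not contain $0$, and its
elements do not vanish on $\fz$. As $\dim\fz=1$, every $l$ with $l|_\fz\ne0$ is
a non-zero multiple of a point of such an orbit. So $B$ has radical $\fz$, and
$\pi_l\in SI/Z$.

The space $\fv_N$ is central, hence equal to $\fz$. Put
\[
\fn=\bigoplus_{p>N/2}\fv_p,\qquad \fn'=\bigoplus_{p\geq N/2}\fv_p ,
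\]
and choose $l\neq0$ that vanishes on $\fv_p$ for $p<N$. Then $B$ pairs $\fv_p$
only with $\fv_{N-p}$, and does so non-degenerately for $0<p<N$. So $\fn'$ is
the orthogonal space of $\fn$. Let $\fm$ be a maximal isotropic subspace
containing $\fn$. Then $\fn\subseteq\fm\subseteq\fn'$, whence
\[
[\fg,\fm]\subseteq\fn\subseteq\fm,\qquad
[\fm,\fm]\subseteq\fz\cap\ker l=0 .
\]
Thus $\fm$ is an Abelian ideal of dimension $(n+1)/2$, and so it is a
polarization for every functional that does not vanish on $\fz$. Now apply
Theorems~\ref{thm:all} and \ref{thm:lattice}(A) to a flag through $\fz$ and
$\fm$.

Let $\fg_\Q$ be compatible with the gradation. The bracket induces a rational
symplectic form on $\fn'/\fn$ with values in $\fz$, and $\fm$ may be the
preimage of any Lagrangian subspace. We choose it rational. Fix also a rational
$l_0$ with $l_0|_\fz\neq0$.

Given any $l$ with $l|_\fz\ne0$, choose $s>0$ such that
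$l\circ\delta_s=\pm l_0$ on $\fz$. These two functionals then lie in one
coadjoint orbit, so $l\circ\alpha=\pm l_0$ for an automorphism
$\alpha=\delta_s\circ\Ad(g)$. Since $\delta_s$ acts as a scalar on $\fn'/\fn$,
we have $\alpha(\fm)=\fm$. Hence $l$, $\fz$ and $\fm$ are all rational for the
rational structure $\alpha(\fg_\Q)$, and Theorem~\ref{thm:lattice}(B) applies.
\end{proof}

\begin{rem}
The value of $\mu(F)$ depends on the normalization of the measures. In the last
paragraph it refers to a basis of $\alpha(\fg_\Q)$; if $l$ is rational, one can
use $\fg_\Q$ itself. Our value $\|1_F\|=C\,d_\pi^{-1/2}$ is the one computed in
the proof of orthonormality in \cite{GR}. The statements there print its
reciprocal, which is the factor that normalizes \eqref{eq:onb}.
\end{rem}

\section{An Example}

We illustrate the construction with a polarization that is not an ideal. Let
$\fg$ have the strong Malcev basis $E_1,Y_1,Y_2,X_2,X_1,Y_3,X_3$, in this order,
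with non-zero brackets
\[
[X_k,Y_k]=E_1\quad(k=1,2,3),\qquad [Y_3,X_1]=X_2,\qquad [Y_3,Y_2]=-Y_1 .
\]
For $l=E_1^*$ this basis is already as in Lemma~\ref{lem:basis}, and $\fm$ is
spanned by $E_1,Y_1,Y_2,Y_3$. The $X_k$ act by translations, and $Y_1,Y_2$ by
modulations, while
\[
\bigl(\pi(\exp\kappa Y_3)\varphi\bigr)(t)
=e^{2\pi i\kappa t_3}\,\varphi(t_1,t_2-\kappa t_1,t_3).
\]
The shear does no harm. By the time $Y_3$ is reached, the chain has arrived at
$W_5=L^2(\R^2)\otimes V_0$, and the shear preserves this space. After a
relabeling of the frequencies, Theorem~\ref{thm:all} gives the orthonormal basis
\[
\bigl\{e^{2\pi i\,k\cdot t}\,
1_{[0,1)^3}(t_1+n_1,\ t_2-k_3t_1+n_2,\ t_3+n_3)\mid k,n\in\Z^3\bigr\}
\]
of $L^2(\R^3)$. Here the support of a basis function depends on its frequency,
which does not happen for a normal polarization.

\end{document}
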